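# Inertia and the transition to subdiffusion on disordered potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Brownian particle of positive mass on a line of potential hills with independent random heights. We prove that diffusion is normal exactly when the Arrhenius factor of a hill has finite mean, which is stricter than the overdamped condition. For Gaussian heights we find the exact asymptotics of the diffusion coefficient at weak friction $\gamma$; it is not proportional to $1/\gamma$. For exponential heights above the critical temperature $T_c$, the coefficient is of order $(\gamma\sqrt{\ln(1/\gamma)})^{-(1-T_c/T)}$ at weak friction, and it vanishes linearly at $T_c$. At and below $T_c$ we obtain the exact long-time law of the mean square displacement. Its amplitude depends on the mass but not on the friction. The overdamped equation overestimates this law by a diverging factor, however small the mass.

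## 1. Introduction

Rare high barriers can turn diffusion in a one-dimensional random medium into subdiffusion. For lattice hopping models this is well understood: the exponents [2], the amplitudes [3,4] and the scaling limits [5] are known. A similar transition occurs for overdamped particles in a squared Gaussian potential [6]. Salgado-García [1] studied overdamped particles on a polymer made of triangular hills with independent heights. He calculated the diffusion coefficient and found it positive for Gaussian heights. For exponential heights of mean $\lambda$ it vanishes at and below $T_c=\lambda/k_B$. A trap approximation, checked by simulation, gave the subdiffusion exponent $\alpha=2T/(T+T_c)$.

Much less is known when the particle has mass, since the dynamics is then non-reversible and no closed formula is available. Papanicolaou and Varadhan [7] proved a central limit theorem in random potentials under boundedness assumptions. For smooth periodic potentials, Hairer and Pavliotis [8] proved that the diffusion coefficient lies between two positive constants times $1/\gamma$, and identified both limits of $\gamma D$. Inertial motion on disordered landscapes has also been simulated [9,10]. These works do not determine what unbounded barriers do to an inertial particle.

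Here we answer this question for the model of Ref. [1]. We locate the transition for general heights and every positive mass, show that the $1/\gamma$ law fails, and prove the long-time law in the anomalous phase with its amplitude. We also derive the overdamped law. It confirms the exponent of Ref. [1] but carries a logarithmic factor that inertia removes.

Our main tool is a variational principle for phase-space currents. Such principles for non-reversible processes go back to Refs. [11,12], and trial functions of the energy that are odd in the velocity appear in Ref. [8].

Section 2 defines the model. Section 3 treats the diffusion coefficient, first for general heights and then for the Gaussian and exponential laws. Section 4 treats the anomalous phase, and Section 5 discusses the results.

## 2. The model

Consider a particle of mass $m$ and friction coefficient $\gamma_0$ on a polymer with cells of length $L$. We measure lengths in units of $L$, energies in units of $k_BT$ and times in units of $L\sqrt{m/k_BT}$. With $\gamma=\gamma_0L/\sqrt{mk_BT}$, the motion obeys

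$$dX_t=v_t\,dt,\qquad dv_t=-\big(V'(X_t)+\gamma v_t\big)dt+\sqrt{2\gamma}\,dW_t .\tag{1}$$

The overdamped model of Ref. [1] is

$$\gamma\,dX_t=-V'(X_t)\,dt+\sqrt{2\gamma}\,dW_t.\tag{2}$$

On the cell $[n,n+1]$, with centre $x_n=n+\frac12$, the potential is $V(x)=h_n(1-2|x-x_n|)$. The heights $h_n$ are independent copies of a variable $h$ with $\mathbb E[(1+|h|)(1+e^{-h})]<\infty$. Hence $V(x)=o(|x|)$ and $\langle(1+V'^2)e^{-V}\rangle<\infty$.

A uniform random shift of the cells makes $V$ stationary and ergodic, and $\langle\cdot\rangle$ denotes the disorder average. When working cell by cell we undo the shift, so that $\langle u\rangle=\mathbb E\int_0^1u\,dx$. Put $Z=\langle e^{-V}\rangle$. The overdamped diffusion coefficient is [1]

$$D_{\rm od}=\frac1{\gamma Z\langle e^V\rangle},\qquad \langle e^V\rangle=\mathbb E\,\frac{e^h-1}{h}.\tag{3}$$

The particle starts in equilibrium: $X_0=0$, the disorder is weighted by $e^{-V(0)}/Z$, and the velocity is Maxwellian. We write $\Delta X_t^2$ for the mean of $X_t^2$ over noise and disorder. Constants $c,C$ may change from line to line.

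Define

$$H=\tfrac12v^2+V,\qquad \varrho=\frac{e^{-H}}{\sqrt{2\pi}},\qquad A=v\partial_x-V'\partial_v,\qquad \partial_v^*=v-\partial_v .$$

The generator of (1) is $\mathcal L=A-\gamma\partial_v^*\partial_v$. Since $V'$ is locally bounded, Girsanov's theorem gives a unique weak solution. The Lyapunov function $H+\sqrt{1+x^2}$ excludes explosion. Detailed balance with respect to $\varrho$, up to the velocity flip $R$, extends from smooth forces by localization and mollification, because the Girsanov densities converge.

We therefore have a contraction semigroup on stationary fields $u(x,v)$, with scalar product $(u,u')=\langle\int uu'\varrho\,dv\rangle$ and $\mathcal L^*=R\mathcal LR$. We use the standard Gaussian inequalities $\|g\|\le\|\partial_vg\|$ and $\|vg\|\le C\|\partial_vg\|$ for $g$ odd in $v$.

For $s>0$ let $\phi=(s-\mathcal L)^{-1}v$ and $D_s=(v,\phi)/Z$. The Green–Kubo formula reads

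$$\int_0^\infty e^{-st}\Delta X_t^2\,dt=2D_s/s^2.\tag{4}$$

**Lemma 1.**

(a) $s\|\phi\|^2+\gamma\|\partial_v\phi\|^2\le ZD_s$.

(b) If $\Sigma(t)=tD_{1/t}$ is regularly varying at infinity with index $\alpha>0$, then $\Delta X_t^2\sim2\Sigma(t)/\Gamma(1+\alpha)$.

(c) The limit $D=\lim_{s\to0}D_s$ exists, and $\Delta X_t^2/2t\to D$.

*Proof.* (a) Take test fields $\psi(x,v)=\int a(V(\cdot+y))\psi_0(x-y,v)\,dy$, with $a$ bounded and $\psi_0\in C_c^\infty$. They lie in the domains of $\mathcal L$ and $\mathcal L^*$, and they span a core for $\partial_v^*\partial_v$. The form $\mathcal E(u,u')=-\frac12[(\mathcal Lu,u')+(u,\mathcal Lu')]$ is nonnegative, so

$$\gamma|(\phi,\partial_v^*\partial_v\psi)|=|\mathcal E(\phi,\psi)|\le\mathcal E(\phi,\phi)^{1/2}\gamma^{1/2}\|\partial_v\psi\|.$$

Hence $\gamma\|\partial_v\phi\|^2\le\mathcal E(\phi,\phi)=ZD_s-s\|\phi\|^2$. The same test fields show that, almost surely,

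$$\iint\big(s\phi\psi+\gamma\partial_v\phi\,\partial_v\psi+\phi A\psi-v\psi\big)\varrho\,dx\,dv=0\tag{5}$$

for all compactly supported Lipschitz functions $\psi$.

(b) Write $\phi_t$ for the value of $\phi$ along the trajectory. The process $X_t+\phi_t-\phi_0-s\int_0^t\phi_u\,du$ is a martingale of variance $2t\mathcal E(\phi,\phi)/Z$. Taking $s=1/t$ and using (a) gives

$$\Delta X_t^2\le(3+\sqrt2)^2\,\Sigma(t).\tag{6}$$

By (4) and Karamata's Tauberian theorem [13], $\int_0^t\Delta X_u^2\,du\sim2t\Sigma(t)/\Gamma(2+\alpha)$. By stationarity, Minkowski's inequality and (6), $(\Delta X_u^2)^{1/2}$ varies by at most $C(\delta^\alpha\Sigma(t))^{1/2}$ over $u\in[t,t+\delta t]$ for large $t$. Average over that interval and let $\delta\to0$.

(c) Let $\phi^e,\phi^o$ be the even and odd parts of $\phi$ in $v$. From $\mathcal L^*=R\mathcal LR$ we get $Z\,dD_s/ds=\|\phi^e\|^2-\|\phi^o\|^2$. By (a), $\gamma\|\phi^o\|^2\le(v,\phi^o)$, so $\|\phi^o\|^2\le Z/\gamma^2$ and $D_s\le1/\gamma$. Thus $D_s+s/\gamma^2$ is nonnegative and nondecreasing, and it has a limit. Apply (b) if $D>0$ and (6) if $D=0$. ∎

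## 3. The diffusion coefficient

A *flow* is a triple of stationary fields $(g,w,f)$, with $g,w$ odd and $f$ even in $v$, that satisfies $Ag=\partial_v^*w+f$ weakly:

$$\iint(gA\psi+w\,\partial_v\psi+f\psi)\varrho\,dx\,dv=0.\tag{7}$$

Its current is $J(x)=\int vg\varrho\,dv$. Its cost, which we require to be finite, is

$$\mathcal C_s=\mathcal C+s\|g\|^2+s^{-1}\|f\|^2,\qquad \mathcal C=\gamma\|\partial_vg\|^2+\gamma^{-1}\|w\|^2 .$$

By a cutoff in $v$, (7) holds for locally Lipschitz $\psi$ of bounded support in $x$ with $\psi,\partial_v\psi,A\psi\in L^2(\varrho)$. In particular $J'=\int f\varrho\,dv$. A *unit flow* has $f=0$ and $J=1$.

**Lemma 2.**

(a) Some flow has $\langle J\rangle=ZD_s$ and $\mathcal C_s\le ZD_s$. If $D>0$, some unit flow has $\mathcal C\le1/(ZD)$.

(b) Every flow with $g$ locally Lipschitz satisfies $\langle J\rangle^2\le ZD_s\,\mathcal C_s$. If it is a unit flow, then $1/(ZD)\le\mathcal C$.

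*Proof.* (a) Take $(g,w,f)=(\phi^o,\gamma\partial_v\phi^e,s\phi^e)$. The even part of (5) is (7), and Lemma 1(a) bounds the cost. As $s\to0$ we have $\|f\|\to0$. A weak limit of $(g,w)$ has $\mathcal C\le ZD$ and a current that is constant in $x$, hence equal to $ZD$ by ergodicity. Divide by $ZD$.

(b) In (5), take for $\psi$ the field $g$ times cutoffs in $x$ and $v$. Remove the cutoff in $v$ and average. The term containing the derivative of the $x$-cutoff has zero mean by stationarity. We obtain

$$\langle J\rangle=s(\phi,g)+\gamma(\partial_v\phi,\partial_vg)+(\partial_v\phi,w)+(\phi,f).$$

Separate $\phi^o$ from $\phi^e$, and use Cauchy–Schwarz and Lemma 1(a). For a unit flow let $s\to0$. ∎

A unit flow has $1=\int\partial_vg\,\varrho\,dv$, and so $\mathcal C\ge\gamma\langle e^V\rangle$. The choice $g=ve^V$, $w=V'g$ then gives

$$\gamma\langle e^V\rangle\le\frac1{ZD}\le\gamma\langle e^V\rangle+\gamma^{-1}\langle V'^2e^V\rangle .$$

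Formula (3) is thus the limit $m\to0$ whenever the last average is finite.

Better trial flows come from *profiles* $P(x,E)$, which give the fraction of the current carried at energies above $E$. We require that $P$ and $P_E$ be locally Lipschitz, that $P=1$ for $E\le V(x)$, and that $P\to0$ as $E\to\infty$. With $c_0=\sqrt{\pi/2}$, set

$$g=-c_0\,{\rm sgn}(v)\,e^HP_E(x,H),\qquad w=c_0\,{\rm sgn}(v)\,e^HP_x(x,H).$$

Both fields vanish at $v=0$, both $Ag$ and $\partial_v^*w$ equal $-c_0|v|e^HP_{xE}$, and $J=1$. The cost per unit length is

$$\mathfrak c(x)=c_0\int_{V(x)}^\infty e^E\Big[\gamma|v|(P_E+P_{EE})^2+\frac{P_x^2}{\gamma|v|}\Big]dE,\qquad |v|=\sqrt{2(E-V)}.\tag{8}$$

Let $Q(z)=(1+z)e^{-z}$ for $z\ge0$ and $Q(z)=1$ for $z<0$. For a locally Lipschitz $U\ge V$, the profile $Q(E-U(x))$ has

$$\mathfrak c\le c_0e^U\Big(\gamma\bar v+\frac{3U'^2}{\gamma\bar v}\Big),\qquad \bar v=\sqrt{2(1+U-V)}.\tag{9}$$

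Indeed, with $z=E-U$, the two terms of (8) carry the weights $e^{-z}$ and $z^2e^{-z}$. Use Jensen's inequality for the first and $|v|\ge\min(1,\sqrt z)\,\bar v$ for the second.

### 3.1. General heights

The next lemma says that a tall hill has the resistance $\sqrt{2\pi}\,e^h$ of transition state theory, whatever the friction.

**Lemma 3.** Fix $\gamma>0$ and $0<\theta_-<\sqrt{2\pi}<\theta_+$. There is $h_0$ such that the following hold on a cell of height $h>h_0$.

(a) There are functions $F,u$, even in $v$, with $AF=\partial_v^*u$ and

$$\iint_{\rm cell}\big(\gamma(\partial_vF)^2+\gamma^{-1}u^2\big)\varrho\le\frac{e^{-h}}{\theta_-}.$$

Here $F$ is locally Lipschitz, takes values in $[0,1]$, and equals $0$ at the left edge and $1$ at the right edge.

(b) There is a profile with $\int_{\rm cell}\mathfrak c\le\theta_+e^h$ that equals $Q(E-V)$ wherever $V\le h/2$.

*Proof.* We use energy and action variables, as in Kramers' turnover theory [14]. Let $\xi$ be the distance to the top, and put

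$$d=2h\xi,\quad z=H-h,\quad \omega=\sqrt{2(1+d)},\quad \tau=\gamma\int_0^\xi\omega\,d\xi',\quad \eta=\frac{|v|}\omega=\sqrt{\frac{z+d}{1+d}} .$$

At fixed $\tau>0$, we have $d\to\infty$ as $h\to\infty$. Also, $\int_{-d}^\infty|\eta^{\pm1}-1|e^{-|z|/2}dz$ is bounded in $d\ge0$ and tends to zero as $d\to\infty$. Consequently, if $|K(\tau,z)|\le Ce^{-|z|/2}$ and $K$ has bounded support in $\tau$, then

$$\int_0^\infty\!\!\int_{-d}^\infty\eta^{\pm1}K\,dz\,d\tau\longrightarrow\int_0^\infty\!\!\int_{\mathbb R}K\,dz\,d\tau\qquad(h\to\infty).\tag{10}$$

Let $q$ solve $q_\tau=q_{zz}-q_z$, starting from a smooth monotone step equal to $0$ for $z\le-\epsilon$ and $1$ for $z\ge0$. The function $e^{-z/2}q$ evolves under $\partial_z^2-\frac14$. Hence $q$ and its derivatives decay exponentially in $\tau$ in $L^2(e^{-z}dz)$, and

$$2\iint q_z^2e^{-z}\,dz\,d\tau=\int q(0,z)^2e^{-z}dz\le e^\epsilon .\tag{11}$$

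On bounded $\tau$-intervals they are $O(\min(1,e^{2z}))$, which supplies the bound needed in (10).

The operator $\mathcal Iq(z)=\int_0^\infty q(z+y)e^{-y}dy$ inverts $1-\partial_z$ and is bounded on $L^2(e^{-z}dz)$. It satisfies $\mathcal Iq_\tau=-q_z$. Let $\chi$ be a smooth monotone cutoff equal to $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

(a) Put $\tilde q=\chi(\tau/M)q$. Take $F=\tilde q/2$ left of the top and $F=1-\tilde q/2$ right of it. The pieces match because $z\ge0$ at the top. With $u=-\frac12\gamma\omega\,\mathcal I\tilde q_\tau$ we have $AF=\partial_v^*u$, and the integral to be bounded equals

$$\frac{e^{-h}}{\sqrt{2\pi}}\iint e^{-z}\big[\eta\,\tilde q_z^2+\eta^{-1}(\mathcal I\tilde q_\tau)^2\big]dz\,d\tau .$$

Let $h\to\infty$ and then $M\to\infty$. By (10) and (11), the limit of the double integral is at most $e^\epsilon$. Choose $\epsilon$ small.

(b) The integral $n_0=\int e^{-y}q(\tau,y)dy\ge1$ does not depend on $\tau$. Define

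$$P^0(\tau,z)=n_0^{-1}\int_{z-\epsilon}^\infty e^{-y}q(\tau,y)\,dy .$$

Then $P^0(0,z)=1$ for $z\le0$, and $P^0_\tau=P^0_z+P^0_{zz}=-n_0^{-1}e^{\epsilon-z}q_z(\tau,z-\epsilon)$. By (11), the functional

$$\mathcal Q(P)=\iint e^z\big[(P_z+P_{zz})^2+P_\tau^2\big]dz\,d\tau$$

satisfies $\mathcal Q(P^0)\le e^{2\epsilon}$. Set

$$P^1=Q(z+\tau)+\chi(\tau/M)\chi(-z/M)\big(P^0-Q(z+\tau)\big).$$

Both $P^0$ and $Q(z+\tau)$, with the derivatives involved, belong to $L^2(e^zdz\,d\tau)$. Thus $\mathcal Q(P^1)\to\mathcal Q(P^0)$ as $M\to\infty$.

On both sides of the top, use the profile $P=P^1((\tau-\delta)_+,z)$ for $\tau\le2M+\delta$. It equals $1$ for $z\le-d$, as required. For $\tau\le\delta$ this holds because $P^1(0,z)=1$ on $z\le0$. For the remaining $\tau$ it holds because $d\ge2M$ when $h$ is large. By (8) and (10), this part costs

$$2c_0e^h\iint e^z\big[\eta(P_z+P_{zz})^2+\eta^{-1}P_\tau^2\big]\le\sqrt{2\pi}\,e^h\big(\mathcal Q(P^1)+O(\delta)+o(1)\big).$$

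Continue with $Q(E-U)$, choosing $U$ in three pieces.

- Up to $\xi=1/8$, take $U=h-\tau+\delta$. For large $h$ we have $d/2\le U-V\le d$, so (9) bounds the cost by $Ce^{h-2M}$.
- On $[1/8,1/4]$, interpolate linearly down to $V$.
- For $\xi\ge1/4$, take $U=V$.

On the last two pieces $U\le h-c\sqrt h$ and $|U'|\le Ch$, so they cost $o(e^h)$. Choose $\epsilon$, then $M$ and $\delta$, then $h_0$. ∎

Let $F_n,u_n$ be the functions of Lemma 3(a) on cell $n$. Extend $F_n$ by $0$ to the left and $1$ to the right, and $u_n$ by $0$. For any flow define

$$\hat J_n=\iint(u_n\partial_vg+w\,\partial_vF_n)\varrho .$$

Let $F_n^0(x)$ be the linear ramp from $0$ to $1$ across the cell. Cauchy–Schwarz, and (7) with $\psi=F_n-F_n^0$, give

$$\theta_-e^{h_n}\hat J_n^2\le\iint_{\rm cell}\big(\gamma(\partial_vg)^2+\gamma^{-1}w^2\big)\varrho,\qquad
\hat J_n=\int_n^{n+1}J\,dx-\iint f(F_n-F_n^0)\varrho .\tag{12}$$

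**Theorem 1.** For every $\gamma>0$, $D>0$ if and only if $\mathbb E\,e^h<\infty$. More precisely,

$$\theta_-\,\mathbb E[e^h;\,h>h_0]\le\frac1{ZD}\le\theta_+\,\mathbb E\,e^h+C\,\mathbb E(1+|h|),\tag{13}$$

where $h_0$ and $C$ depend only on $\gamma$ and $\theta_\pm$.

*Proof.* A unit flow has $\hat J_n=1$, so (12) and Lemma 2(a) give the left inequality. For the right one, use the profile of Lemma 3(b) on cells with $h_n>h_0$, and $Q(E-\max(V,0))$ on the others. These match at the cell edges. Apply (9) and Lemma 2(b). ∎

This criterion differs from the overdamped one. If $h\ge0$ has density proportional to $e^{-h}(1+h)^{-1/2}$, then $D_{\rm od}>0$ by (3), whereas $D=0$ for every positive mass.

### 3.2. Gaussian heights

**Theorem 2.** Let $h$ be Gaussian with mean zero and variance $\sigma^2$. Then $D>0$ for every $\gamma$, and

$$D\sim\frac{e^{-E_*}}{\gamma Z\sqrt{\pi E_*}},\qquad E_*=\sigma\sqrt{2\ln(1/\gamma)},\qquad\gamma\to0.\tag{14}$$

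The proof uses a bound that also applies to exponential heights.

**Lemma 4.** Let the heights be Gaussian or exponential, let $0<\epsilon\le1$, and put $p=\mathbb P(h>E_0)$. As $E_0\to\infty$, uniformly in $\gamma$,

$$\frac1{ZD}\ge(1-o(1))\,\frac{\gamma\sqrt{\pi E_0}\,e^{E_0-\epsilon}}{(1+C_\epsilon\gamma\sqrt{E_0}/p)^{2}}.\tag{15}$$

*Proof.* We may assume $D>0$ and take the unit flow of Lemma 2(a). Let $\varphi$ be a smooth monotone step from $0$ at $E_0-\epsilon$ to $1$ at $E_0$. Define

$$S(x)=\int\varphi(H)\,\partial_vg\,\varrho\,dv=\int(\varphi-\varphi')(H)\,vg\,\varrho\,dv .$$

Then $S=1$ wherever $V>E_0$. Since $AH=0$, equation (7) gives

$$S'=\int(\varphi'-\varphi'')(H)\,vw\,\varrho\,dv,\qquad |S'|^2\le C_\epsilon e^{-E_0}\sqrt{E_0+|V|}\int w^2\varrho\,dv .$$

Let $\Lambda(x)$ be the length of the interval containing $x$ between consecutive tops higher than $E_0$. Independence gives $\langle\Lambda^4\rangle\le Cp^{-4}$. On each such interval $\int|S-1|\le\Lambda\int|S'|$. The ergodic theorem and Hölder's inequality then yield

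$$\langle|S-1|\rangle\le\langle\Lambda|S'|\rangle\le C_\epsilon\sqrt{\gamma\mathcal C}\;e^{-E_0/2}E_0^{1/4}/p .$$

On the other hand,

$$\langle S\rangle^2\le\frac{\mathcal C}\gamma\Big\langle\int_{H>E_0-\epsilon}\varrho\,dv\Big\rangle\le(1+o(1))\,\frac{\mathcal C}\gamma\,\frac{e^{-E_0+\epsilon}}{\sqrt{\pi E_0}} .$$

The last step uses the Gaussian tail bound on the event $V\le E_0^{3/4}$. The complementary event has probability $o(E_0^{-1/2})$, and on it the inner integral is at most $e^{-E_0+\epsilon}$. Insert both estimates in $1\le\langle S\rangle+\langle|S-1|\rangle$. ∎

For the opposite bound we use (9) with

$$U(x)=\max\Big(E_0,\ \sup_y\,[V(y)-\kappa|x-y|]\Big).$$

It satisfies $U\ge V$ and $|U'|\le\kappa$. A union bound over the cells gives, for $u\ge0$,

$$\mathbb P(U>E_0+u)\le3\sum_{k\ge0}\mathbb P(h>E_0+u+\kappa k).\tag{16}$$

*Proof of Theorem 2.* Positivity follows from Theorem 1. In (15) take $E_0=E_*-\epsilon$. Then $p\ge c\gamma e^{\epsilon E_*/\sigma^2}/E_*$, so $\gamma\sqrt{E_0}/p\to0$. Letting $\epsilon\to0$ gives $1/(ZD)\ge(1-o(1))\gamma\sqrt{\pi E_*}\,e^{E_*}$.

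In (16) take $E_0=E_*$ and $\kappa=\gamma$. For small $\gamma$,

$$\mathbb P(U>E_*+u)\le3\gamma\Big(1+\frac{\sigma^2}{\gamma E_*}\Big)e^{-uE_*/\sigma^2}\le e^{-uE_*/\sigma^2}.$$

Thus every exponential moment of $U-E_*$ tends to $1$. By (9),

$$\frac1{ZD}\le c_0\gamma\langle e^U(\bar v+3)\rangle\sim c_0\gamma\sqrt{2E_*}\,e^{E_*}=\gamma\sqrt{\pi E_*}\,e^{E_*}.\qquad∎$$

### 3.3. Exponential heights

From now on the physical heights are exponential with mean $\lambda$. Then

$$\mathbb P(h>u)=e^{-\mu u},\qquad \mu=T/T_c,\qquad Z=\mu\ln(1+1/\mu).$$

By Theorem 1, $D>0$ exactly when $\mu>1$.

**Theorem 3.**

(a) For each $\mu>1$ there are constants $c,C>0$ such that, for all small $\gamma$,

$$c\le D\,\Big(\gamma\sqrt{\ln(1/\gamma)}\Big)^{1-1/\mu}\le C.\tag{17}$$

(b) For each $\gamma>0$, as $\mu\downarrow1$,

$$D\sim\frac{\mu-1}{\sqrt{2\pi}\,\ln2}.\tag{18}$$

*Proof.* (a) Put $\kappa=\gamma\sqrt{\ln(1/\gamma)}$ and define $E_0$ by $e^{-\mu E_0}=\kappa$. Then $p=\kappa$, and $\gamma\sqrt{E_0}$ is of order $\kappa$. Lemma 4 gives $1/(ZD)\ge c\kappa e^{E_0}=c\kappa^{1-1/\mu}$.

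Conversely, (16) gives $\mathbb P(U>E_0+u)\le Ce^{-\mu u}$. So $e^{U-E_0}$ has bounded moments of every order below $\mu$. Since $\bar v\le\sqrt{2(1+U)}$, we get $\langle e^U\bar v\rangle\le Ce^{E_0}\sqrt{E_0}$. Also $\bar v\ge\sqrt{E_0}$ outside the event $V>E_0/2$, whose probability is at most $e^{-\mu E_0/2}$. Hölder's inequality then gives $\langle e^U/\bar v\rangle\le Ce^{E_0}/\sqrt{E_0}$. By (9), $1/(ZD)\le C\kappa e^{E_0}$.

(b) In (13), $\mathbb E\,e^h=\mu/(\mu-1)$, while $h_0$ and $C$ do not depend on $\mu$. Let $\mu\downarrow1$ and then $\theta_\pm\to\sqrt{2\pi}$. ∎

By contrast, (3) vanishes only as $1/(\gamma\ln2\,|\ln(\mu-1)|)$.

## 4. Anomalous subdiffusion

Let $0<\mu\le1$ and $\alpha=2\mu/(1+\mu)$. Let $\ell_t(y)$ be the local time (occupation density) of Brownian motion with generator $\partial_y^2$. Put $B_1=1$, and for $\mu<1$ put

$$B_\mu=\int_0^\infty\mathbb E\exp\Big(-\Gamma(1-\mu)\int\ell_t(y)^\mu dy\Big)dt,\qquad A_\mu=\frac{2B_\mu}{\Gamma(1+\alpha)} .$$

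The proof below shows that $B_\mu$ is finite. This constant belongs to the lattice barrier model, whose amplitude was calculated in Refs. [3,4]. The local-time functional is familiar from the trap model [15].

**Theorem 4.** For every $\gamma>0$, the inertial particle (1) satisfies, as $t\to\infty$,

$$\Delta X_t^2\sim A_\mu\Big(\frac t{\sqrt{2\pi}\,Z}\Big)^{\alpha}\quad(\mu<1),\qquad \Delta X_t^2\sim\frac{4t}{\sqrt{2\pi}\,Z\ln t}\quad(\mu=1).\tag{19}$$

The overdamped particle (2) satisfies instead

$$\Delta X_t^2\sim A_\mu\Big(\frac{t\ln t}{(1+\mu)\gamma Z}\Big)^{\alpha}\quad(\mu<1),\qquad \Delta X_t^2\sim\frac{2t}{\gamma Z\ln\ln t}\quad(\mu=1).\tag{20}$$

We first analyse a chain of resistors, and then bound $D_s$ from both sides by such chains.

### 4.1. A chain of resistors

Let $\zeta_n\ge1$ and $b_N$ be given by either row of the table.

| $\zeta_n$ | $b_N$ for $\mu<1$ | $b_N$ for $\mu=1$ |
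|---|---|---|
| $e^{h_n}$ | $N^{1/\mu}$ | $N\ln N$ |
| $(e^{h_n}-1)/h_n$ | $\mu N^{1/\mu}/\ln N$ | $N\ln\ln N$ |

By the classical limit theorems for positive summands [16], $b_N^{-1}\sum_n\zeta_n\delta_{n/N}$ converges in law to a random measure $\Xi$. For $\mu=1$ it is Lebesgue measure. For $\mu<1$ it is the stable measure with $\mathbb E\,e^{-\int u\,d\Xi}=e^{-\Gamma(1-\mu)\int u^\mu dy}$.

**Lemma 5.** Let $(r_n,\nu_n)$ be a stationary sequence determined by the heights. Assume that $0<\nu_n\le2$, $\mathbb E\nu_0=\bar\nu$, $r_n\ge c\zeta_n$ and $\mathbb E|r_0-\theta\zeta_0|<\infty$ for some $\theta>0$. Define

$$G_s=\max_{(J_n)}\mathbb E\Big[2J_0-r_0J_0^2-\frac{(J_1-J_0)^2}{s\nu_0}\Big],$$

where the maximum is over stationary sequences determined by the heights. Then $G_s\sim B_\mu s\bar\nu N^2$ as $s\to0$, where $N$ solves $s\theta\bar\nu Nb_N=1$.

*Proof.* Integer parts of $N$ are understood. The maximizer exists by the Riesz theorem and satisfies

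$$r_nJ_n-\frac1s\Big[\frac{J_{n+1}-J_n}{\nu_n}-\frac{J_n-J_{n-1}}{\nu_{n-1}}\Big]=1,\qquad G_s=\mathbb EJ_0=\mathbb E\Big[r_0J_0^2+\frac{(J_1-J_0)^2}{s\nu_0}\Big].\tag{21}$$

*Uniform integrability.* Put $R_N=\sum_{n=1}^Nr_n$. Compare $J_0$ with each $J_n$ and average with the weights $r_n/R_N$. This gives $J_0^2\le(1+b_N/R_N)Y$, where

$$Y=\frac2{b_N}\sum_{n=1}^Nr_nJ_n^2+2N\sum_{n=0}^{N-1}(J_{n+1}-J_n)^2,\qquad \mathbb EY\le CsN^2G_s .$$

The function $\Phi(u)=-\ln\mathbb Ee^{-u\zeta_0}$ is regularly varying at $0$ with index $\mu$. It satisfies $\Phi(u)\ge u$, and $N\Phi(1/b_N)$ has a positive limit. Potter's bounds [13] give $N\Phi(u/b_N)\ge cu^{\mu/2}$ for $u\ge1$. Therefore

$$\mathbb E(b_N/R_N)^3\le C\int_0^\infty u^2e^{-N\Phi(u/b_N)}du\le C .$$

By Hölder's inequality, $\|J_0\|_{3/2}^2\le CsN^2G_s\le CsN^2\|J_0\|_{3/2}$. Thus $J_0/(sN^2)$ is bounded in $L^{3/2}$.

*Convergence in law.* Define points by $y_0=0$ and $y_{n+1}-y_n=\nu_n/(\bar\nu N)$. Let $j$ be piecewise linear with $j(y_n)=J_n/(s\bar\nu N^2)$. Equation (21) becomes

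$$-j''+j\,\Xi_N=\Pi_N,\qquad \Xi_N=\frac1{\theta b_N}\sum_nr_n\delta_{y_n},\qquad \Pi_N=\frac1N\sum_n\delta_{y_n}.$$

By the ergodic theorem, $y_{\lfloor Ny\rfloor}\to y$ locally uniformly. Since $N/b_N\to0$, the differences $r_n-\theta\zeta_n$ are negligible. Hence $\Pi_N$ tends to Lebesgue measure and $\Xi_N\to\Xi$ in law.

Let $\mathbf E$ be the expectation over an independent Brownian motion $\mathsf B$ with local time $\ell$. Let $t_k$ be its exit time from $(y_{-kN},y_{kN})$. The Itô–Tanaka formula gives

$$j(0)=\mathbf E\int_0^{t_k}e^{-\int\ell_t\,d\Xi_N}\,d\Big(\int\ell_t\,d\Pi_N\Big)+\mathbf E\big[e^{-\int\ell_{t_k}d\Xi_N}j(\mathsf B_{t_k})\big].$$

Local time is jointly continuous, and its supremum up to an exit time is integrable. By Skorokhod's representation and dominated convergence, the first term converges in law to $\mathbf E\int e^{-\int\ell_t\,d\Xi}dt$, integrated up to the exit from $(-k,k)$.

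The second term is bounded by $(|j(y_{-kN})|+|j(y_{kN})|)\,\mathbf Ee^{-\int\ell_{t_k}d\Xi_N}$. By stationarity, the first factor is bounded in $L^1$ uniformly in $k$ and $N$. By recurrence, the second factor tends to zero in probability as $N\to\infty$ and then $k\to\infty$.

So $j(0)$ converges in law to $\int_0^\infty\mathbf Ee^{-\int\ell_t\,d\Xi}dt$, whose mean is $B_\mu$. Uniform integrability shows that this mean is finite and equals $\lim\mathbb Ej(0)$. ∎

### 4.2. The inertial particle

Here $\zeta_n=e^{h_n}$. Note that $G_s/s\to\infty$ for every chain covered by Lemma 5.

*Upper bound.* Take the flow of Lemma 2(a). On cells with $h_n>h_0$, use the functions of Lemma 3(a) and set $r_n=\theta_-e^{h_n}$. On the other cells use $F_n=F_n^0$, $u_n=1$ and $r_n=\gamma$. Since $V\ge0$, (12) holds on all cells with $r_n$ in place of $\theta_-e^{h_n}$. Hence

$$\mathbb E[r_0\hat J_0^2]\le\mathcal C,\qquad |\mathbb E\hat J_0-\langle J\rangle|\le\|f\|\le\sqrt{sZD_s}.$$

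The functions $F_n-F_{n+1}$ form a partition of unity. Set $\nu_n=\iint(F_n-F_{n+1})\varrho$, so that $0<\nu_n\le2$ and $\bar\nu=Z$. By (7),

$$\hat J_{n+1}-\hat J_n=\iint f\,(F_n-F_{n+1})\varrho .$$

Cauchy–Schwarz gives $\mathbb E[(\hat J_1-\hat J_0)^2/\nu_0]\le\|f\|^2$. Therefore

$$ZD_s\le2\langle J\rangle-\mathcal C_s\le G_s+2\sqrt{sZD_s},$$

and $ZD_s\le(1+o(1))G_s$ for a chain with $\theta=\theta_-$ and $\bar\nu=Z$.

*Lower bound.* Fix $K>0$ and take $h_0\ge2K$. Let $(g_0,w_0)$ be the unit flow built in the proof of Theorem 1, with cost density $\mathfrak c$. On $\{V\le K\}$ it satisfies $vg_0=\frac12c_0|v|^3e^V$, and $\mathfrak c\le C(1+h_n^2)$ in cell $n$. Define

$$\nu_n=\int_{x_n}^{x_{n+1}}e^{-V}1_{V\le K}\,dx,\qquad r_n=\theta_+e^{h_n}+C'(1+h_{n-1}^2+h_n^2+h_{n+1}^2),$$

with $C'$ large. Let $(J_n)$ be the maximizer for this chain. Interpolate it by

$$J(x_n)=J_n,\qquad J'=\frac{J_{n+1}-J_n}{\nu_n}\,e^{-V}1_{V\le K}\quad\text{on }[x_n,x_{n+1}].\tag{22}$$

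In cell $n$ we have $J=J_n$ where $V>K$, and $J^2\le J_{n-1}^2+J_n^2+J_{n+1}^2$ everywhere. Thus $\langle J^2\mathfrak c\rangle\le\mathbb E[r_0J_0^2]$.

The even function $\frac12c_0|v|^3-1$ has zero Maxwellian mean. It therefore equals $\partial_v^*k$ for an odd function $k(v)$ that is square integrable for the Maxwellian. Consequently

$$g=Jg_0,\qquad f=e^VJ',\qquad w=Jw_0+fk$$

is a flow with current $J$, and $\|f\|^2=\mathbb E[(J_1-J_0)^2/\nu_0]$. Moreover $\|fk\|\le C\|f\|$ and $\|g\|\le\|\partial_vg\|$. So for every $\epsilon>0$ and all small $s$,

$$\mathcal C_s\le(1+\epsilon)\big(\langle J^2\mathfrak c\rangle+s^{-1}\|f\|^2\big)\le(1+\epsilon)G_s .$$

Also $|\langle J\rangle-G_s|\le\mathbb E|J_1-J_0|\le\sqrt{sG_s}$. Lemma 2(b) now gives $ZD_s\ge(1-o(1))G_s$ for a chain with $\theta=\theta_+$ and $\bar\nu=\langle e^{-V}1_{V\le K}\rangle$.

*Conclusion.* Apply Lemma 5 to both chains, and let $K\to\infty$ and $\theta_\pm\to\sqrt{2\pi}$. We obtain

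$$tD_{1/t}\sim B_\mu N^2,\qquad\text{where}\quad\sqrt{2\pi}\,ZNb_N=t .$$

This function is regularly varying with index $\alpha$, and Lemma 1(b) yields (19).

### 4.3. The overdamped particle

Process (2) is reversible. Its displacement is odd under time reversal and its integrated drift is even, so the two are uncorrelated [17]. By the spectral theorem, $\Delta X_t^2$ is then nondecreasing, and (4) holds with

$$ZD_s=\min_\psi\big\langle e^{-V}[\gamma^{-1}(1+\psi')^2+s\psi^2]\big\rangle=\max_J\big\langle2J-\gamma e^VJ^2-s^{-1}e^VJ'^2\big\rangle .$$

The second equality follows from $\langle J\rangle=\langle J(1+\psi')+J'\psi\rangle$. It is attained at $J=\gamma^{-1}e^{-V}(1+\psi')$, with $\psi$ the minimizer.

Take $\zeta_n=(e^{h_n}-1)/h_n=\int_n^{n+1}e^Vdx$ and $\theta=\gamma$.

For the upper bound, let $F_n(x)$ rise from $0$ to $1$ on cell $n$ with slope $e^V/\zeta_n$. For the maximizing $J$, put $\hat J_n=\int F_n'J\,dx$. Then

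$$\zeta_n\hat J_n^2\le\int_n^{n+1}e^VJ^2dx,\qquad \hat J_{n+1}-\hat J_n=\int(F_n-F_{n+1})J'\,dx,\qquad |\mathbb E\hat J_0-\langle J\rangle|\le\langle|J'|\rangle\le\sqrt{sZD_s}.$$

As in Section 4.2, $ZD_s\le G_s+2\sqrt{sZD_s}$, now with $r_n=\gamma\zeta_n$ and $\nu_n=\int(F_n-F_{n+1})e^{-V}dx$.

For the lower bound, use the interpolation (22) with $r_n=\gamma\zeta_n+3\gamma e^K$. It satisfies $\gamma\langle e^VJ^2\rangle\le\mathbb E[r_0J_0^2]$, so $ZD_s\ge G_s-2\sqrt{sG_s}$.

Lemma 5 and $K\to\infty$ give $tD_{1/t}\sim B_\mu N^2$, where $\gamma ZNb_N=t$. Solving for $N$ and applying Karamata's theorem for monotone functions gives (20). This completes the proof of Theorem 4. ∎

## 5. Discussion and conclusions

For exponential heights, inertia leaves the critical temperature and the exponent of Ref. [1] unchanged, but it changes the transport law in both phases. In physical units, the result below $T_c$ is

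$$\Delta X_t^2\sim A_\mu L^2\Big(\frac{t}{ZL}\sqrt{\frac{k_BT}{2\pi m}}\Big)^{2T/(T+T_c)},$$

in which the friction coefficient does not appear.

The reason is visible in the resistance of one hill. It is $\gamma(e^h-1)/h$ in the overdamped model, whereas for the inertial particle it approaches $\sqrt{2\pi}\,e^h$. Long times are governed by ever taller and steeper hills, so the overdamped description eventually fails at any fixed mass. The limits $m\to0$ and $t\to\infty$ do not commute.

The weak-friction laws also have a simple interpretation. A particle keeps its energy over a distance of order $1/\kappa$, and the tallest hill within that distance controls the transport. That hill grows as the friction decreases. Hence $\gamma D\to0$ in both (14) and (17), whereas $\gamma D$ has a positive limit in smooth periodic potentials [8].

Our results concern equilibrium initial conditions and disorder-averaged second moments. Lemma 3, and with it Theorems 1, 3(b) and 4, uses the triangular shape of the hills. Estimate (17) fixes the power and the logarithm but not the limiting constant. That constant, and the crossover between (20) and (19) at small mass, remain to be determined.

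## References

[1] R. Salgado-García, Normal and anomalous diffusion of Brownian particles on disordered potentials, arXiv:1503.02709.

[2] S. Alexander, J. Bernasconi, W. R. Schneider, R. Orbach, Rev. Mod. Phys. 53 (1981) 175.

[3] M. J. Stephen, R. Kariotis, Phys. Rev. B 26 (1982) 2917.

[4] J. van Polen, H. van Beijeren, Physica A 170 (1991) 247.

[5] K. Kawazu, H. Kesten, J. Stat. Phys. 37 (1984) 561.

[6] C. Touya, D. S. Dean, J. Phys. A 40 (2007) 919.

[7] G. Papanicolaou, S. R. S. Varadhan, Comm. Pure Appl. Math. 38 (1985) 819.

[8] M. Hairer, G. A. Pavliotis, J. Stat. Phys. 131 (2008) 175.

[9] J. M. Sancho, A. M. Lacasta, K. Lindenberg, I. M. Sokolov, A. H. Romero, Phys. Rev. Lett. 92 (2004) 250601.

[10] I. Goychuk, T. Pöschel, Finite-range viscoelastic subdiffusion in disordered systems with inclusion of inertial effects, arXiv:2009.04896.

[11] A. Fannjiang, G. Papanicolaou, Probab. Theory Relat. Fields 105 (1996) 279.

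[12] A. Gaudillière, C. Landim, Probab. Theory Relat. Fields 158 (2014) 55.

[13] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[14] V. I. Mel'nikov, S. V. Meshkov, J. Chem. Phys. 85 (1986) 1018.

[15] S. Burov, E. Barkai, Phys. Rev. Lett. 106 (2011) 140602.

[16] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[17] A. De Masi, P. A. Ferrari, S. Goldstein, W. D. Wick, J. Stat. Phys. 55 (1989) 787.
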